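# The algebraic hull of the Kontsevich–Zorich cocycle over products of strata, algebraicity, and sharp polynomial rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be any ergodic probability measure for the diagonal action of SL₂(ℝ) on a product of strata of Abelian differentials. Without using any measure classification, we prove that the real-analytic envelope of μ is the unit-area locus of an algebraic variety, and we compute the algebraic hull of the Kontsevich–Zorich cocycle on relative cohomology up to a compact quotient. We compute the hull exactly under Baron's smoothness hypothesis (S). We also do so without (S) when the marginals have no compact monodromy factor, for instance in genus at most three. In both cases, projections onto invariant subbundles of $H^{\otimes k}$ are polynomials of degree at most $2k$, and this bound is optimal.

## 1. Introduction

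Let $\mathcal H=\mathcal H_1\times\dots\times\mathcal H_n$ be a product of strata, and let $\mathcal H^1$ be the locus where every factor has area one. We label the zeros and marked points $\Sigma_i\neq\emptyset$ and add a level-3 structure, so that $\mathcal H$ is a smooth quasi-projective variety. Measures and bundles on the usual strata lift to this finite cover.

The group $G=\mathrm{SL}_2(\mathbb R)$ acts diagonally, and $\mu$ is an ergodic $G$-invariant probability measure on $\mathcal H^1$. At $q=(X_i,\omega_i)_i$ put
$$E_i=H^1(X_i,\Sigma_i;\mathbb R),\qquad H_i=H^1(X_i;\mathbb R),\qquad E=\bigoplus E_i,\qquad H=\bigoplus H_i .$$
Let $p:E\to H$ be the natural map, $R=\ker p$, and $\Omega_i$ the intersection form of $X_i$, viewed on $H$ or $E$. Write $[\omega_i]=x_i+\sqrt{-1}\,y_i$. The period coordinates are $x=\sum x_i$ and $y=\sum y_i$. The Kontsevich–Zorich cocycle $\Gamma(g,q):E_q\to E_{gq}$ is flat transport along orbits. *Invariant* sections and subbundles are measurable and $\Gamma$-equivariant almost everywhere.

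### Previous results

For one stratum, Eskin–Mirzakhani [EM] proved that $\mu$ is affine. Building on this, Filip proved that invariant tensors are polynomial [F1] and that affine invariant manifolds are algebraic [F2]. Eskin–Filip–Wright [EFW] computed the algebraic hull.

For products, Baron [B] proved Deligne semisimplicity on absolute cohomology. Her Theorem B says that Hodge-orthogonal projections onto invariant subbundles are locally polynomial, under the following hypothesis.

> **(S)** The support is locally a smooth immersed submanifold, and the measure is locally equivalent to its volume.

Her degree bound is not explicit and depends on the Lyapunov spectrum.

Brown–Eskin–Filip–Rodriguez Hertz [BEFR] extend measure rigidity to products; their theorems do not assert algebraicity. Chen–Wright [CW] describe invariant loci in products that are assumed to be algebraic. To my knowledge, neither algebraicity nor the hull was known for the diagonal action with $n\ge2$.

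### New results

**Theorem 1 (algebraicity).** For every $\mu$ there are a partition $\{1,\dots,n\}=\bigsqcup_aJ_a$ and a smooth connected quasi-projective variety $\mathcal N=\prod_a\mathcal N_a$, with a finite equivariant immersion into $\mathcal H$, having the following properties.

- (a) In period coordinates, $\mathcal N_a$ is open in $L_a\otimes\mathbb C$ for a real subspace $L_a\subset\bigoplus_{i\in J_a}E_i$. The forms $\Omega_i$, $i\in J_a$, restrict to a single form $\Omega_a$ on $L_a$, with kernel $L_a\cap R$.
- (b) The measure $\mu$ lifts isomorphically to the unit-area locus $\mathcal N^1$, and gives measure zero to every proper closed real-analytic subset of it.

We use the following groups.

- $M_q\subset\mathrm{GL}(E_q)$ is the Zariski closure of the monodromy of $\mathcal N$.
- $M_q^+$ is its smallest normal algebraic subgroup with compact quotient.
- $\mathrm{St}_q\subset M_q$ is the stabilizer of the plane $\operatorname{span}(x,y)$.
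- $A_q$ is the algebraic hull of $\Gamma$ over $\mu$.

Let $\mathfrak m_i$ be the Lie algebra of the Zariski closure of monodromy on $H_i$, over the affine invariant manifold $\mathcal M_i$ supporting the $i$-th marginal.

**Theorem 2 (the hull).** For every $\mu$ and almost every $q$,
$$\mathrm{St}_q\cap M_q^+\ \subset\ A_q\ \subset\ \mathrm{St}_q .$$
Moreover, $A_q=\mathrm{St}_q$ under either of the following conditions.

- **(i)** No $\mathfrak m_i$ has a compact simple ideal. This holds whenever each marginal is a Masur–Veech measure or has genus at most 3.
- **(ii)** $\mu$ is not singular with respect to smooth volume on $\mathcal N^1$. This holds under (S). In this case $\mu$ is an invariant smooth volume on all of $\mathcal N^1$.

A *tensor bundle of order* $\le k$ is a finite direct sum of bundles $H^{\otimes j}$ with $j\le k$. Since $H^*\cong H$, the other tensor constructions are summands of these.

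By Theorem 1(a), $V_a=pL_a$ projects isomorphically onto a symplectic subbundle $V_i\subset H_i$ for each $i\in J_a$. Let $V_a^0$ and $V_i^0$ be the symplectic complements of the tautological planes in these bundles, and let $H'=(\bigoplus V_i)^\perp$. Writing $\tau$ for the rank-two tautological cocycle, we have
$$H=(\tau\otimes\mathbb R^n)\oplus\bigoplus_a(V_a^0\otimes\mathbb R^{J_a})\oplus H'.\tag{1}$$

**Theorem 3 (sharp rigidity).** Assume (i) or (ii), and use flat frames and period coordinates on $\mathcal N^1$.

- (a) Every invariant section of a tensor construction on the *relative* cohomology $E$ agrees almost everywhere with a polynomial section.
- (b) For a tensor bundle of order $\le k$, invariant sections have degree $\le k$. Hodge-orthogonal projections onto real or complex invariant subbundles have degree $\le 2k$. Only absolute periods occur.
- (c) The bound $2k$ is optimal for every $k$.
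- (d) The invariant subbundles of $H$ are exactly the bundles $(\tau\otimes W)\oplus\bigoplus_a(V_a^0\otimes W_a)\oplus W'$, where $W\subset\mathbb R^n$ and $W_a\subset\mathbb R^{J_a}$ are subspaces and $W'\subset H'$ is flat.

Section 9 transfers the bound $2k$ to all closed subgroups of $\mathrm{SL}_2(\mathbb R)^n$ that surject onto each factor. Thus Baron's Theorem B is strengthened under her own hypothesis, and in case (i) polynomiality holds on our cover without that hypothesis.

Theorem 1.3.3 of [BEFR] states that every $\mu$ is affine, in a sense that includes (S). Their Theorem 1.3.4 states that every orbit closure supports such a measure. Their definition also asks that the cone obtained by scaling all $n$ factors independently be complex linear. As written, that clause fails for the diagonal joining, and Baron does not rely on the theorem. We use only its consequence (S), together with Theorem 1.3.4, and only in the next statement.

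**Corollary 4 (using [BEFR]).** The equality $A_q=\mathrm{St}_q$ and Theorem 3 hold for every $\mu$. Every $G$-orbit closure in $\mathcal H^1$ is the unit-area locus of an algebraic variety.

I do not reprove (S). Without [BEFR], the one case left undecided is a singular $\mu$ for which $M/M^+$ is nontrivial.

The proof reverses the order of [F1] and [EFW]: we compute the hull first and deduce polynomiality from invariant theory. Analytic envelopes appear in [AEM], the subharmonicity method is Filip's [F1, F2], and the bracket argument in §5 follows [B, Appendix A].

## 2. Results used

Algebraic groups are defined over $\mathbb R$, and "connected" refers to the Zariski topology for them. Gothic letters denote Lie algebras. A bar denotes the image on absolute cohomology. We choose versions of invariant objects that are equivariant on an invariant conull set. The flow $a_t=\operatorname{diag}(e^t,e^{-t})$ is ergodic by Mautner's lemma.

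**(I1)** [Z, §9.2], [EFW, §2]. In a suitable measurable trivialization, $\Gamma$ takes values in its hull $A$. In any algebraic representation of $A$, invariant sections and subbundles correspond exactly to $A$-fixed vectors and $A$-stable subspaces. The hull of such a representation is the image of $A$.

**(I2)** [B, Lemma 2.11, Theorem 5.5, Lemma 6.3]. The hull $\bar A$ on $H$ is reductive. In tensor bundles, Hodge components of invariant sections are invariant, and so are Hodge-orthogonal projections onto invariant subbundles. These results do not use (S), and their proofs are unchanged on finite covers.

**(I3)** [Fo]. For $g$ in a compact set, $\Gamma(g,q)$ distorts the Hodge norm on $H$ by a bounded factor. On the symplectic complement of the tautological plane in $H_i$, the Lyapunov exponents of $a_t$ lie in $(-1,1)$.

**(I4)** [V], [EMa]. If $\operatorname{sys}$ is the length of the shortest saddle connection, then $\mu(\operatorname{sys}\le\epsilon)=O(\epsilon^2)$. Hence $1/\operatorname{sys}\in L^1(\mu)$.

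**(I5)** Griffiths' curvature formula; see [B, §3 and the proof of Theorem 5.5]. Let $\mathcal V$ be a real polarized variation of Hodge structure on a disc, with two adjacent Hodge types and Hodge subbundle $F$. Let $\xi$ be a real section whose class in $\mathcal V_{\mathbb C}/F$ is holomorphic. Then $\log\|\xi\|$ is subharmonic. If $\|\xi\|$ is constant, then $\xi$ is flat.

**(I6)** The following hold on a smooth quasi-projective variety.

- Each irreducible component of the locus of integral Hodge classes of an admissible graded-polarized variation of mixed Hodge structure is algebraic and finite over the base [BPS].
- Flat subbundles of a regular singular algebraic connection are algebraic [D1].
- The connected algebraic monodromy group of a polarized integral pure variation is semisimple [D2, §4.2].

The variation $E$ is geometric, so it is admissible and regular singular.

## 3. The tautological factor splits off

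Let $T_i=\operatorname{span}(x_i,y_i)$, with frame $F_i(u,v)=ux_i+vy_i$. Let $K_i\subset E_i$ be its $\Omega_i$-orthogonal. Put $T=\bigoplus T_i$ and $K=\bigoplus K_i$. The splitting $E=T\oplus K$ is invariant, $R\subset K$, and
$$\Gamma(g,q)F_i(q)=F_i(gq)\,g^{-\mathsf T}.$$

Let $\Delta_q\cong\mathrm{SL}_2$ act by the same matrix in all frames $F_i$, and trivially on $K$. Let $\operatorname{Aut}(K)$ be the group of automorphisms of $K$ that preserve each $K_i$ and $\Omega_i$ and fix $R$ pointwise. It acts trivially on $T$.

**Lemma 3.1.** Almost everywhere, $A=\Delta\times B$ for some $B\subset\operatorname{Aut}(K)$, and $\bar B$ is reductive.

*Proof.* We have $A\subset\Delta\times\operatorname{Aut}(K)$. Let $A'$ be the image of $A$ in $\mathrm{SL}_2$. The reduction to $A'$ gives an equivariant map to $\mathrm{SL}_2(\mathbb R)/A'(\mathbb R)$, so this space carries an invariant probability measure. By Borel density, $A'=\mathrm{SL}_2$.

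The reductive algebra $\bar{\mathfrak a}$ therefore has a unique simple ideal mapping onto $\mathfrak{sl}_2$. If this ideal acted nontrivially on $\bar K$, the cocycle $\mathfrak{sl}(T_1)$ would embed measurably in $\operatorname{End}(\bar K)$. Measurable embeddings preserve Lyapunov exponents, by recurrence. But $\mathfrak{sl}(T_1)$ has exponent $2$, whereas all exponents of $\operatorname{End}(\bar K)$ are less than $2$ by (I3).

Hence $\Delta\subset\bar A$. Its preimage in $A$ lies in the direct product $\Delta\times(1+\operatorname{Hom}(\bar K,R))$, so the derived group of that preimage is $\Delta$. Thus $\Delta\subset A$, and the lemma follows. ∎

As a cocycle, the tangent bundle of $\mathcal H$ is $\operatorname{Hom}(T_1,E)$. Write a variation of the frames as $\dot F_i=F_i\zeta_i+\kappa_i$, with $\kappa_i$ valued in $K_i$. This gives
$$\operatorname{Tan}\mathcal H^1=(\mathbb R^n\otimes\mathfrak{sl}_2)\oplus\operatorname{Hom}(\mathbb R^2,K).\tag{2}$$
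The first summand consists of the generators of the $\mathrm{SL}_2(\mathbb R)^n$-action. Under $\Delta$, the two summands are multiples of the adjoint and standard representations respectively. In particular, $\Delta$ fixes no nonzero tangent or cotangent vector.

## 4. The Hodge operator normalizes the hull

Let $\sigma:H\to E$ send a class to the relative class of its harmonic representative. Let $*$ be the Hodge star, and put
$$\theta=\sigma\circ *\circ p .$$
This operator is real-analytic in $q$, preserves $T_i$ and $K_i$, and satisfies $\theta^3=-\theta$. Write $\theta_K=\theta|_K$. For any tensor field $t$, put $t^g_q=\Gamma(g,q)^{-1}t_{gq}$.

**Proposition 4.1.** For almost every $q$ and all $g\in G$,
$$\theta_K^g-\theta_K\in\mathfrak b,\qquad[\theta_K,\mathfrak b]\subset\mathfrak b.$$

We need two lemmas. Give the trivial bundle $R$ a constant inner product.

**Lemma 4.2.** For $g$ in a compact set, $\|\sigma^g_q-\sigma_q\|\le C/\operatorname{sys}(q)$ in $\operatorname{Hom}(H,R)$.

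*Proof.* Work on one factor, and put $\rho=\operatorname{sys}/100$. Choose a maximal $\rho$-separated set among the points at distance at least $10\rho$ from $\Sigma$. The $\rho$-balls about these points, together with the $10\rho$-balls about the points of $\Sigma$, cover the surface. There are $O(\rho^{-2})$ such balls $D$. Their doubles $2D$ are embedded flat discs or cones, with bounded overlap.

Let $\alpha$ be a harmonic form for the conformal structure of $gq$. The annuli $2D\setminus D$ have modulus bounded below in that structure. Hence a primitive of $\alpha$ oscillates on $D$ by at most $C\|\alpha\|_{L^2(2D)}$.

Join two points of $\Sigma$ by a path $\gamma$ through a chain of distinct balls. Cauchy–Schwarz gives
$$\Big|\int_\gamma\alpha\Big|\le C\sum_D\|\alpha\|_{L^2(2D)}\le C\rho^{-1}\|\alpha\|_{L^2}.$$
The value of $(\sigma^g-\sigma)(c)$ on $\gamma$ is a difference of two such integrals. Now apply (I3). ∎

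**Lemma 4.3.** Let $f\ge0$ be finite, measurable, rotation-invariant, and subharmonic on almost every orbit disc $\mathrm{SO}(2)\backslash G$. If $f\circ a_t-f\in L^1(\mu)$ for all $t$, then $f$ is almost everywhere constant.

*Proof.* Let $P_tf(q)$ be the mean of $f(a_tr_\phi q)$ over rotations $r_\phi$. Then $P_tf\ge f$. Truncating $f$ and using dominated convergence gives $\int(f\circ a_t-f)\,d\mu=0$. By rotation invariance, $P_tf=f$ almost everywhere.

Jensen's inequality gives $P_te^{-f}\ge e^{-f}$. The two sides have the same finite integral, so equality holds. Strict convexity yields $f\circ a_t=f$ almost everywhere, and ergodicity finishes the proof. ∎

*Proof of Proposition 4.1.*

**Step 1: absolute cohomology.** The reductive group $\bar B$ is the common stabilizer of its fixed tensors on $\bar K$ (Chevalley). Let $t$ be an invariant tensor, and let $*$ act as a derivation. By (I2), $*\cdot t$ is invariant. Hence $(*^g-*)\cdot t=0$, and $[*,b]\cdot t=0$ for $b\in\bar{\mathfrak b}$. On $\bar K$ we obtain
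$$*^g-*\in\bar{\mathfrak b},\qquad[*,\bar{\mathfrak b}]\subset\bar{\mathfrak b}.\tag{3}$$

**Step 2: the harmonic splitting.** View $\mathcal V=\operatorname{Hom}(\bar K,R)$ inside $\operatorname{End}(K)$. Along orbit discs it is a variation as in (I5), with complex structure $Ju=u\circ *$. Put
$$\mathfrak u=\mathfrak b\cap\mathcal V,\qquad\eta(g)=(\sigma^g-\sigma)|_{\bar K}.$$
We claim that $\eta(g)\in\mathfrak u$.

The group $B$ acts on the affine space of splittings $\bar K\to K$, taken modulo $\mathfrak u$. This action factors through the reductive group $\bar B$, so it has a fixed point. We obtain a measurable splitting $\sigma_0$ that is invariant modulo $\mathfrak u$.

Let $\pi$ be the orthogonal projection of $\mathcal V$ with kernel $\mathfrak u$. It is invariant by (I2). The section $\xi=\pi(\sigma-\sigma_0)$ satisfies
$$\xi^g=\xi+\pi\eta(g).\tag{4}$$
The class of $\eta$ in $\mathcal V_{\mathbb C}/F=\operatorname{Hom}(\bar K^{1,0},R_{\mathbb C})$ is holomorphic on the disc, because relative periods of holomorphic forms vary holomorphically.

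The projection $\pi$ need not commute with $J$. Write $\pi=\pi^++\pi^-$ for its $J$-linear and $J$-antilinear parts, both self-adjoint. By (I2), $\pi^-$ and $J\pi^-$ are invariant. Thus
$$\mathcal V'=\ker\pi^-,\qquad\mathcal V''=\operatorname{im}\pi^-$$
are invariant, $J$-stable and orthogonally complementary. From $\pi^2=\pi$ we get $\pi^+\pi^-=\pi^-(1-\pi^+)$, so $\pi$ preserves both. Decompose $\xi=\xi'+\xi''$ and $\eta=\eta'+\eta''$ accordingly.

On $\mathcal V'$, $\pi$ commutes with $J$. By (4), $\xi'$ therefore satisfies the hypothesis of (I5), and $\log(1+\|\xi'\|^2)$ is subharmonic. Its increments under $a_t$ are $O_t(1+\log(1+1/\operatorname{sys}))$, by (4), (I3) and Lemma 4.2. By (I4) and Lemma 4.3 it is constant. Hence $\xi'$ is flat along discs.

On $\mathcal V''$, $J$ is invariant, because $J(\pi^-v)=(J\pi^-)v$. So the metric is flat along discs, and $\eta''$ is a holomorphic map into a fixed complex vector space. By (4), $\xi''$ is a harmonic map into a Euclidean space, and $\|\xi''\|$ is subharmonic. Its increments are $O_t(1/\operatorname{sys})$, so it is constant by Lemma 4.3. A harmonic map of constant norm is constant.

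Thus $\xi^g=\xi$, and (4) proves the claim.

**Step 3: conclusion.** The span $\mathfrak u_1\subset\mathfrak u$ of all $\eta(g)$ is an invariant subbundle, and $\sigma$ is invariant modulo $\mathfrak u_1$. By (I1), $B$ fixes $\sigma$ modulo $\mathfrak u_1$. This forces $\mathfrak u=\mathfrak u_1$ and
$$\mathfrak b=\sigma\,\bar{\mathfrak b}\,p\oplus\mathfrak u.$$

Next, $\mathfrak u$ is $J$-stable. This is clear for $\mathfrak u\cap\mathcal V'$. The other summand $\mathfrak u\cap\mathcal V''$ is the real span of the values of $\eta''$. It is a complex subspace, because $\eta''$ is holomorphic and vanishes at the centre of the disc. By equivariance, $\mathfrak u$ is also stable under precomposition with each $*^g$.

The proposition now follows from (3) and the identities
$$\theta_K^g-\theta_K=\sigma(*^g-*)p+\eta(g)*^gp,\qquad[\theta_K,\sigma bp]=\sigma[*,b]p,\qquad[\theta_K,u]=-Ju.\qquad∎$$

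## 5. The analytic envelope is linear

Let $N_0\subset\mathcal H^1$ be a connected embedded real-analytic submanifold of positive measure, of the least possible dimension $d$.

The zero set of a nonzero analytic function $f$ is covered by the countably many hypersurfaces $\{\partial^\alpha f=0,\ d\partial^\alpha f\ne0\}$. This has two consequences. First, an analytic identity holding almost everywhere on $N_0$ holds everywhere on it. Second, two $d$-dimensional analytic submanifolds have the same germ at almost every common point.

A countable dense subgroup of $G$ acts ergodically, so its translates of $N_0$ cover a conull set. They define an almost everywhere unique germ $N_q$, and uniqueness gives $gN_q=N_{gq}$.

The tangent spaces of these germs form an invariant subbundle, which is therefore $\Delta$-stable. By (2),
$$\operatorname{Tan}_qN_0=(W\otimes\mathfrak{sl}_2)\oplus\operatorname{Hom}(\mathbb R^2,K'_q),\qquad W\subset\mathbb R^n,\quad K'_q\subset K_q.\tag{5}$$
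The space $W$ is constant by ergodicity. By analyticity, (5) holds at every point of $N_0$.

For a one-parameter subgroup $g_t$ of $G$, we have $\mu(N_0\triangle g_t^{-1}N_0)\to0$ as $t\to0$. By Borel–Cantelli, almost every $q\in N_0$ satisfies $g_{t_j}q\in N_0$ along a sequence of nonzero times $t_j\to0$. So the orbits are tangent to $N_0$, and $(1,\dots,1)\in W$.

Taking brackets of the tangent fields $W\otimes\mathfrak{sl}_2$ shows that $W$ is closed under coordinatewise multiplication. A unital subalgebra of $\mathbb R^n$ is spanned by the indicators of a partition. This defines the blocks $J_a$. Put $x_a=\sum_{i\in J_a}x_i$ and $y_a=\sum_{i\in J_a}y_i$.

Let $C_0$ be the cone over $N_0$ obtained by scaling each block by its own positive number. Its tangent space at $q\in N_0$ is $L_q\otimes\mathbb C$, where
$$L_q=K'_q\oplus\bigoplus_a\operatorname{span}(x_a,y_a).$$
The tangent spaces at scaled points are likewise complexified real subspaces. So $C_0$ is a complex submanifold whose holomorphic Gauss map takes values in the real Grassmannian. That map is locally constant.

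Since $[\omega]\in L_q\otimes\mathbb C$, the cone is locally open in $L\otimes\mathbb C$ for a flat $L$. Invariance under block scalings gives $L=\bigoplus L_a$. Equality of areas within a block shows that the $\Omega_i$, $i\in J_a$, agree on $L_a$.

Let $\mathcal L$ be the space of pairs $(q,L')$, where $q\in\mathcal H$, $L'\subset E_q$ is a real subspace, and $[\omega]\in L'_{\mathbb C}$. Its charts are obtained by keeping $L'$ flat and moving $[\omega]$ inside $L'_{\mathbb C}$.

**Define $\mathcal N$ to be the connected component of $\mathcal L$ containing $C_0$.** It is a product $\prod\mathcal N_a$, and it is preserved by $G$ and by block scalings. Its unit-area locus $\mathcal N^1$ is connected, has dimension $d$, and is locally modelled on
$$Q=\prod_aQ_a,\qquad Q_a=\{(x_a,y_a)\in L_a^2:\Omega_a(x_a,y_a)=1\}.$$
The equivariant map $q\mapsto(q,L_q)$ lifts $\mu$ to $\mathcal N^1$. Minimality of $d$ gives Theorem 1(b).

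## 6. The hull up to a compact quotient

### 6.1 Transvections

Because of the level structure, the eigenvalues of a monodromy matrix are algebraic integers congruent to 1 modulo 3. They generate a torsion-free group, so the matrix lies in a connected algebraic subgroup of $M$. Hence $M$ is connected.

Flat subbundles of tensor constructions are invariant, so $A\subset M$ by Chevalley's theorem. Thus $\Delta_q\subset M_q$ almost everywhere, and hence everywhere by analyticity. Let $M_K\subset M$ be the pointwise stabilizer of $T$. Then
$$A=\Delta\times B\subset\Delta\times M_K=\mathrm{St}.$$

For $u,w\in E$, define $u\cdot w\in\operatorname{End}(E)$ by
$$(u\cdot w)v=\tfrac12\sum_i\big(\Omega_i(v,u)w_i+\Omega_i(v,w)u_i\big).$$
The element $x\cdot x$ lies in $\operatorname{Lie}\Delta_q$. In a flat chart, $x$ fills an open subset of $L$. Therefore $\mathfrak m$ contains $\mathfrak s=\sum_aL_a\cdot L_a$. This is the Lie algebra of the connected normal subgroup $S\subset M$ generated by the transvections $1+t\,w\cdot w$, $w\in L_a$.

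The group $S$ is transitive on $Q$, over both $\mathbb R$ and $\mathbb C$. Indeed, work in one block. If $\Omega_a(u,u')\neq0$, a transvection along $u'-u$ sends $u$ to $u'$. Two such steps connect any two vectors outside $\ker\Omega_a$. To move $(x,y)$ to $(x,y')$, use a transvection along $y'-y$, which fixes $x$. If $\Omega_a(y,y')=0$, pass through $(x,x+y)$.

It follows that $M=SM_K$ and $Q=M/M_K=S/S_K$, where $S_K=S\cap M_K$. Each $Q_a(\mathbb C)$ is an affine bundle over the complement of a subspace of complex codimension at least two, so it is simply connected. Hence $M_K$ and $S_K$ are connected.

Put $L_a^0=L_a\cap K$. Evaluating on $(x,y)$ shows that
$$\mathfrak s=\mathfrak s_K\oplus\sum_a(x_a\cdot L_a+y_a\cdot L_a),\qquad\mathfrak s_K=\sum_aL_a^0\cdot L_a^0.\tag{6}$$

### 6.2 Holonomy

Let $\nabla$ be the connection on $K$ obtained by projecting the flat connection along $T$. It is analytic and $G$-invariant.

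**Lemma 6.1.** The holonomy group of $\nabla$ on $\mathcal N^1$ is Zariski dense in $M_K$.

*Proof.* Trivialize $E$ flatly along a path. Choose $\zeta_t$ in the second summand of (6) with $(\zeta_tx,\zeta_ty)=(\dot x,\dot y)$, and solve $\dot s_t=\zeta_ts_t$ in $S$ with $s_0=1$. Then $s_t$ carries the initial frame to the frame at time $t$. Since $\zeta_tK\subset T$, the map $s_t|_K$ is $\nabla$-parallel transport.

The holonomy of a loop with flat monodromy $\gamma$ is therefore $\gamma s_1\in M_K$. If $P$ is the Zariski closure of the holonomy group, then $PS=M$, and so $PS_K=M_K$.

It remains to show that $S_K\subset P$. The projection onto $T$ is
$$\Pi v=\sum_i\big(\Omega_i(v,y)x_i-\Omega_i(v,x)y_i\big),$$
and the curvature of $\nabla$ on tangent vectors $\alpha,\beta$ is $[d\Pi(\alpha),d\Pi(\beta)]|_K$. For $w\in L_a^0$, take $\alpha=(w,0)$ and $\beta=(0,w)$. Direct substitution gives $2\,w\cdot w$. Curvature values lie in the holonomy algebra, so $\mathfrak s_K\subset\operatorname{Lie}P$ by (6). ∎

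### 6.3 Proof of the inclusions in Theorem 2

Let $\mathfrak h_q\subset\operatorname{End}(K_q)$ be the smallest subspace that contains all differences $\theta_K^g-\theta_K^{g'}$ and is stable under all $\operatorname{ad}\theta_K^g$. This family is equivariant and is spanned by global analytic sections. By Proposition 4.1,
$$\mathfrak h\subset\mathfrak b\subset\mathfrak m_K\quad\text{almost everywhere}.\tag{7}$$
It attains its maximal rank $r$ on an invariant, open, dense, conull set $U\subset\mathcal N^1$.

The second fundamental form of $\mathfrak h$ for $\nabla$ is an invariant section of
$$\operatorname{Tan}^*\mathcal N^1\otimes\operatorname{Hom}(\mathfrak h,\operatorname{End}(K)/\mathfrak h).$$
It is therefore fixed by $\Delta$. But $\Delta$ acts trivially on the second factor and, by (2), has no nonzero fixed vector in the first. So this form vanishes almost everywhere.

Equivalently, $h_1\wedge\dots\wedge h_r\wedge\nabla h=0$ almost everywhere, for all spanning sections $h_j,h$. This is a global analytic identity, so it holds everywhere. Thus $\mathfrak h$ is parallel on $U$.

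The class of $\theta_K$ modulo $\mathfrak h$ is invariant by construction, so its covariant derivative is invariant too. The same argument gives $\nabla\theta_K\in\mathfrak h$ on $U$.

Now take a parallel frame along an analytic path starting at $q\in U$. The spanning sections of $\mathfrak h$ and the difference $\theta_K-\theta_K(q)$ lie in $\mathfrak h_q$ for small time. By analyticity they do so for all time. Every loop at $q$ can be approximated by piecewise analytic loops with break points in $U$. Hence holonomy preserves $\mathfrak h_q$ and fixes $\theta_K$ modulo $\mathfrak h_q$.

By Lemma 6.1 the same is true of $M_K$. With (7), we get for almost every $q$ that $\mathfrak h$ is an ideal of $\mathfrak m_K$ and
$$[\theta_K,\mathfrak m_K]\subset\mathfrak h.\tag{8}$$

Since $\operatorname{ad}\theta_K$ is semisimple, $\mathfrak m_K=\mathfrak h+\mathfrak z$, where $\mathfrak z$ is the centralizer of $\theta_K$ in $\mathfrak m_K$. The centralizer of $\theta_K$ in $\operatorname{Aut}(K)$ is compact: it fixes $R=\ker\theta_K$ pointwise and acts unitarily on $\sigma\bar K=\operatorname{im}\theta_K$.

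Let $B^+\subset B$ be the smallest algebraic subgroup whose Lie algebra contains $\mathfrak h$. It is normal in the connected group $M_K$, and we have just shown that $M_K/B^+$ is compact. The group $S_K$ is generated by unipotent subgroups, so $S_K\subset B^+$.

The subgroup $SB^+$ is normal in $M=SM_K$ and has compact quotient. It therefore contains $M^+$, and
$$M^+\cap M_K\subset S_KB^+=B^+\subset B.$$
Since $\Delta\subset S\subset M^+$, this proves $\mathrm{St}\cap M^+\subset A$. ∎

We can now finish Theorem 1(a). The transvections along vectors $z\in\ker\Omega_a$ generate a commutative unipotent subgroup of $S_K\subset B$ that is normal in $M$. Its image in the reductive group $\bar B$ is trivial, so $pz=0$. Hence $\ker\Omega_a=L_a\cap R$.

In particular, $\bar S=\prod_a\mathrm{Sp}(V_a)$ and $\bar S_K=\prod_a\mathrm{Sp}(V_a^0)$. They act diagonally on the $V_i$ within each block, and trivially on $H'$.

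## 7. Algebraicity

**Lemma 7.1.** At every point of $\mathcal N$, the algebra $\mathfrak m$ is a rational mixed Hodge substructure of $\operatorname{End}(E)$.

*Proof.* It is rational because monodromy is integral. We first show that $\theta$ normalizes $\mathfrak m=\mathfrak s+\mathfrak m_K$. By analyticity and block scaling, it suffices to do this at a $\mu$-typical point. By (8), $\theta$ normalizes $\mathfrak m_K$. Also $[\theta,u\cdot w]=\theta u\cdot w+u\cdot\theta w$, and $\theta$ preserves $\operatorname{span}(x_a,y_a)$. So it is enough to prove $\theta L_a^0\subset L_a^0$.

If $V_a^0=0$, then $L_a^0\subset R=\ker\theta$.

Otherwise $\mathfrak{sp}(V_a^0)$ is a simple ideal of $\bar{\mathfrak m}_K$. The derivation $\operatorname{ad}*$ preserves it, and acts on it as $\operatorname{ad}\theta'$ for some $\theta'\in\mathfrak{sp}(V_a^0)$. Thus $*$ preserves $V_i^0=\mathfrak{sp}(V_a^0)\bar K_i$ for $i\in J_a$. On $V_i^0$ the operator $*-\theta'$ is scalar by Schur's lemma. It is also infinitesimally symplectic, hence zero.

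Therefore $*$ preserves $V_a^0$, and $\theta$ preserves $p^{-1}V_a^0$. By (6), $L_a^0=\mathfrak m_K(p^{-1}V_a^0)$, so $\theta$ preserves $L_a^0$ as required.

Finally, $\mathfrak m$ kills $R$. In the Deligne bigrading, endomorphisms killing $R$ have types $(0,0)$, $(1,-1)$, $(-1,1)$, $(-1,0)$ and $(0,-1)$. These are distinct eigenspaces of $\operatorname{ad}\theta$. So $\mathfrak m$ is bigraded. ∎

*End of the proof of Theorem 1.* Let $\delta$ be an integral generator of the line $\det\mathfrak m\subset\bigwedge^{\dim\mathfrak m}\operatorname{End}(E)$. Monodromy acts on it by $\pm1$, hence trivially since $M$ is connected. By Lemma 7.1, after a fixed Tate twist, $\delta$ is a flat Hodge class over $\mathcal N$.

So the connected complex manifold $\mathcal N$ maps into one irreducible component $Z$ of the locus of Hodge classes. By (I6), $Z$ is algebraic and finite over $\mathcal H$.

The monodromy of $Z$ fixes $\delta$, so it normalizes $\mathfrak m$. It also preserves $R$ and each $E_i$ and $\Omega_i$. These data determine $L$ up to finitely many choices:

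- $\bar{\mathfrak m}$ has finitely many simple ideals, and $\mathfrak{sp}(V_a)$ is one of them.
- The irreducible submodules of $\mathfrak{sp}(V_a)H=V_a\otimes\mathbb R^{J_a}$ on which all $\Omega_i$, $i\in J_a$, agree are the spaces $V_a\otimes(\pm1,\dots,\pm1)$.
- $L_a=\mathfrak m(p^{-1}V_a)$.

The flat translates $L'$ of $L$ therefore define a finite covering $\tilde Z\to Z$, which is algebraic by the Riemann existence theorem. On a resolution of $\tilde Z$, the bundle $L'_{\mathbb C}$ is an algebraic subbundle of relative de Rham cohomology, by (I6). Since $[\omega]$ is an algebraic section and the resolution is proper,
$$Z'=\{[\omega]\in L'_{\mathbb C}\}\subset\tilde Z$$
is a closed subvariety.

Forgetting the Hodge class gives a holomorphic map $Z'\to\mathcal L$. The preimage of $\mathcal N$ is open and closed. Within it, the locus where the flat Hodge class equals $\delta$ is again open and closed. On that locus the forgetful map is inverse to the natural map $\mathcal N\to Z'$.

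Hence $\mathcal N$ is a connected component of $Z'$, so it is quasi-projective and finite over $\mathcal H$. Each $\mathcal N_a$ is a component of a fibre of the projection to the remaining strata, so it is algebraic too. ∎

## 8. The compact quotient

Put $C=M/M^+$. Since $M=M^+\,\mathrm{St}$, §6 shows that $A=\mathrm{St}$ exactly when $A$ surjects onto $C$.

### Case (i)

By Theorem 1 and (I6), $\bar{\mathfrak m}$ is semisimple. By Theorem 1(b), $\mathcal N$ maps into $\mathcal M_i$. This map is dominant, because its image carries the marginal. A dominant map of smooth varieties has image of finite index on fundamental groups, so $\bar{\mathfrak m}$ projects onto $\mathfrak m_i$.

The kernel of $M\to\bar M$ is unipotent. If the connected group $C$ were nontrivial, $\bar{\mathfrak m}$ would therefore have a compact simple ideal, and this ideal would survive in some $\mathfrak m_i$. So $C$ is trivial.

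For a Masur–Veech marginal, $\mathfrak m_i=\mathfrak{sp}(H_i)$ by §6.1 with $n=1$.

Now let $\dim H_i\le6$, and suppose that $\mathfrak c\subset\mathfrak m_i$ is a compact simple ideal. It is not rational, since otherwise monodromy would have discrete, Zariski-dense image in a compact connected group of positive dimension. So $\mathfrak c_{\mathbb C}$ has a Galois conjugate $\mathfrak c'\neq\mathfrak c_{\mathbb C}$.

The symplectic space $\mathfrak cH_i$ has dimension at least 4, because $\mathfrak{sp}_2(\mathbb R)$ is noncompact. Hence $\mathfrak cH_{i,\mathbb C}\cap\mathfrak c'H_{i,\mathbb C}\ne0$. This intersection is symplectic, and is a sum of tensor products of nontrivial modules for the two ideals. So it is a single product, of dimensions $2\times2$ or $2\times3$. The first has no invariant symplectic form. The second fills $H_{i,\mathbb C}$ and gives the two conjugate ideals irreducible constituents of different dimensions. Both are impossible.

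### Case (ii)

Under (S), the branches of the support are real-analytic [B, Lemma 6.1]. They then have dimension $d$, and (ii) holds.

Assume (ii). We use Hopf's argument. Both $M$ and $G$ act on $L\times L$ with determinant one and preserve the equations of $Q$. So $\mathcal N^1$ carries a $G$-invariant smooth volume $m$.

Let $Y^\pm$ be the sets of points whose forward, respectively backward, $a_t$-orbits equidistribute to $\mu$. By (ii), $m(Y^\pm)>0$. For $0\le f\in C_c(\mathcal N^1)$, Fatou's lemma gives $m(Y^\pm)\int f\,d\mu\le\int f\,dm$. Thus $m(Y^\pm)<\infty$, and dominated convergence gives
$$\mu=m|_{Y^\pm}/m(Y^\pm).$$
In particular $Y^+$ and $Y^-$ agree modulo $m$-null sets. Call this set $Y$.

Let $\phi$ be an invariant section of the flat Euclidean bundle attached to a representation of $C$. Its norm is constant $\mu$-almost everywhere. Extend it by zero off $Y$.

Take an $m$-typical pair $q=(x,y)$, $q'=(x,y+v)$ in a convex plaque $\{x=\text{const}\}$, with $q\in Y$. Then $v\in K\oplus\bigoplus\mathbb Rx_i$. In the norm given by $E=\sigma H\oplus R$, the cocycle is integrable by Lemma 4.2. All its exponents on this subbundle are less than 1, by (I3).

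Hence the displacement $e^{-t}v$ from $a_tq$ to $a_tq'$ tends to zero. The two orbits therefore approach each other along the times when $a_tq$ lies in any fixed compact set. Such times can be made to have density arbitrarily close to one, so $q'\in Y$.

Choose a compact set of $\mu$-measure greater than $1/2$ on which $\phi$ is continuous. Both orbits visit it simultaneously at arbitrarily large times. The difference $\|\phi(a_tq')-\phi(a_tq)\|$, measured by flat transport along the segment, is independent of $t$. So it is zero.

Thus, in a flat chart, $\phi$ is almost everywhere constant along the plaques $\{x=\text{const}\}$. Reversing time gives the same for $\{y=\text{const}\}$. As a distribution, $\phi$ is killed by vector fields tangent to either foliation, and by their brackets. These span the tangent space, because the missing directions are the geodesic flows of the blocks, which are brackets of their horocycle flows. So $\phi$ is flat on $\mathcal N^1$.

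Taking $\phi=1_Y$ shows that $Y$ is $m$-conull, so $\mu$ is the normalized volume. In general, (I1) shows that the image of $A$ in $C$ has the same fixed vectors as $C$ in every representation. A closed subgroup of a compact group with this property is the whole group. Theorem 2 is proved. ∎

## 9. Polynomial rigidity

*Proof of Theorem 3.* Fix a typical point, with periods $(x^0,y^0)$.

**(a)** Let $v$ be a tensor at this point fixed by $\mathrm{St}=\Delta\times M_K$. The formula
$$\Phi_v(\gamma x^0,\gamma y^0)=\gamma v\qquad(\gamma\in M)$$
defines a regular map on $Q=M/M_K$. Since $Q$ is a closed subvariety of $L\times L$, this map is polynomial.

It is $M$-equivariant, so it defines a global section over $\mathcal N^1$. This section is $G$-invariant, because $G$ commutes with $M$ on $Q$ and moves $(x^0,y^0)$ by elements of $\Delta$.

The map $v\mapsto\Phi_v$ is injective, since $\Phi_v$ is nowhere zero for $v\ne0$. By (I1) and $A=\mathrm{St}$, the space of invariant sections has the same dimension as the space of such $v$. So every invariant section equals some $\Phi_v$ almost everywhere.

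**(b)** Let $v\in H^{\otimes k}$ be fixed by $\mathrm{St}$, and hence by $\prod_a\mathrm{Sp}(V_a^0)$. By the first fundamental theorem for symplectic groups [W], $v$ is a linear combination of permuted tensor products of three kinds of factors:

- vectors $x_i$ and $y_i$;
- vectors of $H'$;
- the tensors $\epsilon^0_{ij}\in V_i^0\otimes V_j^0$ dual to the symplectic form, where $i,j$ lie in one block.

Let $\epsilon_{ij}\in V_i\otimes V_j$ be the analogous tensor for $V_a$. Then
$$\epsilon^0_{ij}=\epsilon_{ij}-x_i\otimes y_j+y_i\otimes x_j.$$
The group $S$ is transitive on $Q$ and fixes $\epsilon_{ij}$ and $H'$. So $\Phi_v$ is given by the same expression at every point of $Q$. Each tensor slot contributes at most one period, so the degree is at most $k$.

By (I2), an orthogonal projection onto an invariant subbundle is an invariant section of a bundle of order $\le2k$. In the complex case, treat its real and imaginary parts separately.

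**(c)** Take Masur–Veech measure on one stratum of genus $g\ge2$, and the subbundle $\tau^{\otimes k}\subset H^{\otimes k}$. For independent flat vectors $u,w$, one coefficient of its projection is $f^k$, where
$$f=\Omega(u,y)\,\Omega(x,w)-\Omega(u,x)\,\Omega(y,w).$$
Suppose that $f^k$ agrees with a polynomial of lower degree on an open subset of $\{\Omega(x,y)=1\}$. The difference is divisible by $\Omega(x,y)-1$. Comparing top-degree terms, $\Omega(x,y)$ divides $f^k$. This is impossible, because $\Omega(x,y)$ is an irreducible quadratic form of rank $4g\ge8$, while $f$ has rank 4.

**(d)** Formula (1) is the isotypic decomposition under $\Delta\times S_K\subset A$, and the nonzero modules $\tau$, $V_a^0$ are absolutely irreducible. So an invariant subspace has the stated form, with $W'$ stable under $\mathrm{St}$. Since $M=S\cdot\mathrm{St}$ and $S$ acts trivially on $H'$, the space $W'$ is $M$-stable. As in (a), the corresponding invariant bundle is its flat extension. Conversely, all the listed bundles are invariant. ∎

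*Proof of Corollary 4.* By [BEFR, Theorem 1.3.3], every $\mu$ satisfies (S), and hence (ii). By their Theorem 1.3.4, every orbit closure is the support of such a measure. By Theorems 1 and 2, that support is the image of $\mathcal N^1$. ∎

### Other acting groups

Let $G'\subset\mathrm{SL}_2(\mathbb R)^n$ be closed and surject onto each factor, and let $\mu'$ be an ergodic $G'$-invariant probability measure. By [B, Lemma 1.5], there is $c\in\mathrm{GL}_2(\mathbb R)^n$, with $\det c_i=\pm1$, such that $cG'c^{-1}$ is a product of diagonal blocks times a finite central group. This group contains $G$, and $c_*\mu'$ has finitely many $G$-ergodic components [B, Lemma 5.2].

**Corollary 5.** Suppose these components satisfy (i) or (ii). Then every $G'$-invariant subbundle of a tensor bundle of order $\le k$ is the image of a $G'$-equivariant projector that is polynomial of degree $\le2k$ on each component. If $c$ consists of rotations, this is the Hodge-orthogonal projection. In Baron's Theorem B, every area exponent $d_\beta$ may be taken equal to $k$.

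*Proof.* The element $c$ acts linearly on periods and by a flat isomorphism on cohomology. When $\det c_i=-1$, it reverses the orientation of $X_i$.

Transport the subbundle by $c$ and take its orthogonal projection, which is equivariant by [B, Lemma 6.3]. Apply Theorem 3(b) on each component, and transport back. Rotations preserve the Hodge metric, which gives the second assertion.

Under Baron's hypothesis, each component is a product of block marginals satisfying (S) [B, Proposition 6.1], so (ii) holds. Her homogenization [B, Theorem 6.8] keeps only monomials of bidegree $(j_\beta,j_\beta)$ in each block $\beta$, and divides them by the $j_\beta$-th power of the block area. Our bound gives $\sum_\beta j_\beta\le k$, so the exponents $d_\beta=k$ give a common denominator. ∎
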